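\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\title{Order reconstruction in a ferronematic channel:\\ an elementary proof of instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the one-dimensional ferronematic model of Dalby, Farrell, Majumdar and Xia, with elastic parameter $l$ and nemato-magnetic coupling $c>0$. We (i) recover their $L^\infty$ bounds and prove uniqueness for $l>16(1+c^2)/\pi^2$; (ii) locate the domain walls of order reconstruction minimisers by a reflection argument and (iii) prove that these minimisers are unstable for small $l$, by means of one explicit perturbation. The proofs use no $\Gamma$-convergence, no formula for the bulk minimisers and no numerical input.
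\end{abstract}

\section{Introduction}

Ferronematics are suspensions of magnetic nanoparticles in a nematic liquid crystal. They were proposed by Brochard and de Gennes \cite{BdG}, and their spontaneous magnetisation has been observed experimentally \cite{Mertelj}. In a channel with conflicting boundary conditions \cite{Bisht}, the nematic director and the magnetisation can rotate from one plate to the other. They can also keep fixed axes and jump across domain walls, on which an order parameter vanishes. Equilibria of the second kind are called \emph{order reconstruction} (OR) solutions.

For pure nematics, OR solutions are stable in small domains and unstable in large ones; see \cite{Lamy} for a cell and \cite{CMS} for a square. Dalby, Farrell, Majumdar and Xia \cite{DFMX} study the ferronematic counterpart. They show that a narrow channel has a unique critical point, which is an OR solution. Their principal result on wide channels \cite[Theorem 3.3]{DFMX} states that the OR solution of least energy is unstable, for every fixed $c>0$. The argument there identifies the bulk minimisers from Cardano's formula and plots of their energies, imports a $\Gamma$-convergence theorem from \cite{WCM}, and passes to the limit in the second variation. Later work includes numerical solution landscapes \cite{DM} and a uniqueness theorem for thin films \cite{Dutta}. We know of no other proof of the instability theorem.

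In this work, we prove that theorem directly, for all $c>0$ and all OR minimisers (Theorem~\ref{thm:main}). A rigid rotation of both order parameters costs no energy, but violates the boundary conditions. We modify the infinitesimal rotation near the domain walls so that it becomes admissible. Its second variation then consists of a nematic gain of at least $8\sqrt2/3$, a coupling cost of at most $4/3$, and a small cut-off error. Neither constant depends on $c$. The proof also closes a gap, since the perturbation used in \cite{DFMX} is supported where the second variation is non-negative (Remark~\ref{rem:gap}). We include short proofs of the maximum principle and of the uniqueness theorem, so that both regimes are covered.

The individual tools are classical. We use two-point rearrangement \cite{BS}, together with the observation of Lopes \cite{Lopes} that a reflected minimiser can be identified by unique continuation. Monotonicity then follows as in the method of moving planes \cite{GNN}. Our slope estimate is in the spirit of Modica's gradient bound \cite{Modica}, and the nematic gain comes from the Modica--Mortola inequality \cite{MM}. The form of the second variation is that of \cite{DFMX}, and the use of symmetries to produce Jacobi fields is standard.

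The paper is organised as follows. Section~\ref{sec:model} introduces the model and treats narrow channels. Section~\ref{sec:OR} contains the proof of instability, and Section~\ref{sec:conc} concludes.

\section{Model problem}\label{sec:model}

We write the nematic order parameter and the magnetisation as complex functions on $[-1,1]$, namely $Q=Q_{11}+iQ_{12}$ and $M=M_1+iM_2$. The stability results of \cite{DFMX} are stated for equal elastic constants, $l_1=l_2=l$, and magnetic weight $\xi=1$. The free energy is then
\begin{equation}\label{eq:F}
\begin{aligned}
F(Q,M)&=\int_{-1}^1\Big\{\frac l2\big(|Q'|^2+|M'|^2\big)+f(Q,M)\Big\}\dd y,\\
f(Q,M)&=(|Q|^2-1)^2+\tfrac14(|M|^2-1)^2-c\re(\overline QM^2),
\end{aligned}
\end{equation}
where $c>0$, and $l>0$ is inversely proportional to the squared channel width. Admissible pairs belong to $W^{1,2}$ and satisfy
\begin{equation}\label{eq:bc}
Q(-1)=M(-1)=1,\qquad Q(1)=M(1)=-1.
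\end{equation}
Since $c|Q||M|^2\le\frac18|M|^4+2c^2|Q|^2$, the potential $f$ tends to $+\infty$ at infinity, and the direct method gives a minimiser. Critical points solve
\begin{equation}\label{eq:EL}
lQ''=4(|Q|^2-1)Q-cM^2,\qquad lM''=(|M|^2-1)M-2cQ\overline M.
\end{equation}
This is a polynomial system of ordinary differential equations, so its solutions are real-analytic. Along the line $(Q+tA,M+tB)$, the second derivative of $f$ at $t=0$ is
\begin{equation}\label{eq:hess}
\begin{aligned}
&4(|Q|^2-1)|A|^2+8\big(\re \overline QA\big)^2+(|M|^2-1)|B|^2+2\big(\re\overline MB\big)^2\\
&\qquad-2c\re(\overline QB^2)-4c\re(\overline AMB).
\end{aligned}
\end{equation}

\subsection{Maximum principle and uniqueness results}

The cubic $p(\rho)=4\rho^3-(4+2c^2)\rho-c$ is convex on $[0,\infty)$, with $p(0)<0<p(1+c)$. Hence it has exactly one positive root $\rho^*$, and $\rho^*<1+c$. The first result, and the idea of its proof, are from \cite{DFMX}.

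\begin{theorem}[Maximum principle]\label{thm:max}
Every solution of \eqref{eq:EL}, \eqref{eq:bc} satisfies $|Q|\le\rho^*$ and $|M|^2\le1+2c\rho^*$.
\end{theorem}

\begin{proof}
Let $\rho=\max|Q|$ and $\sigma=\max|M|$. At an interior maximum of $|U|$ we have $\re(\overline UU'')\le0$. Applied to $Q$ and $M$, this gives $4\rho(\rho^2-1)\le c\sigma^2$ and $\sigma^2-1\le2c\rho$. If a maximum is attained on the boundary, the corresponding inequality is trivial. Together they give $p(\rho)\le0$, so $\rho\le\rho^*$.
\end{proof}

\begin{theorem}[Uniqueness for large $l$]\label{thm:unique}
If $l>16(1+c^2)/\pi^2$, then $F$ has exactly one admissible critical point, which is its global minimiser.
\end{theorem}

\begin{proof}
We have $4c|M||A||B|\le4c^2|A|^2+|M|^2|B|^2$ and $1+2c\rho^*\le4(1+c^2)$. On the convex set $\{|Q|\le\rho^*\}$, the expression \eqref{eq:hess} is therefore at least $-4(1+c^2)(|A|^2+|B|^2)$. Let $V$ be the difference of two critical points. Subtracting their equations and testing with $V$, we obtain from Theorem~\ref{thm:max} and the Poincar\'e inequality that
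\[
\frac{l\pi^2}{4}\int_{-1}^1|V|^2\dd y\le l\int_{-1}^1|V'|^2\dd y\le4(1+c^2)\int_{-1}^1|V|^2\dd y .
\]
Hence $V=0$.
\end{proof}

\section{Order reconstruction solutions}\label{sec:OR}

OR solutions are the real-valued solutions of \eqref{eq:EL}, \eqref{eq:bc}. An \emph{OR minimiser} is a minimiser of $F$ among real-valued admissible pairs. It exists by the direct method and solves \eqref{eq:EL}, so it is the global minimiser of $F$ in the range of Theorem~\ref{thm:unique}.

We set $x=(1-y)/\sqrt l$ and $R=2/\sqrt l$. From now on, primes denote derivatives in $x\in[0,R]$, and $t_+=\max\{t,0\}$. An OR minimiser becomes a minimiser $(q,m)$ of
\[
E(q,m)=\int_0^R\Big\{\tfrac12\big(q'^2+m'^2\big)+(q^2-1)^2+\tfrac14(m^2-1)^2-cqm^2\Big\}\dd x,
\]
subject to $q(0)=m(0)=-1$ and $q(R)=m(R)=1$. It solves
\begin{equation}\label{eq:OR}
q''=4q(q^2-1)-cm^2,\qquad m''=m(m^2-1-2cq).
\end{equation}
We fix any such minimiser, write $\mu=|m|$, and let $b$ be the first zero of $m$.

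\subsection{Domain walls for small $l$}

We use the following comparison principle. Let $(u,\nu)\in W^{1,2}$ have the same boundary values as $(q,\mu)$, and suppose that $\nu\ge0$ vanishes somewhere. Then
\begin{equation}\label{eq:rigid}
E(u,\nu)\le E(q,\mu)\ \text{ and }\ u=q\text{ on some open interval}\quad\Longrightarrow\quad(u,\nu)=(q,\mu).
\end{equation}
Indeed, changing the sign of $\nu$ to the left of a zero produces an OR minimiser. By analyticity $u\equiv q$, and the first equation in \eqref{eq:OR} gives $\nu^2\equiv m^2$. For example, taking $(u,\nu)=(\max\{q,-1\},\mu)$ shows that $q\ge-1$.

\begin{lemma}[Reflection]\label{lem:refl}
If $s\in(b,R]$ and $\mu(s)\ge1$, then
\begin{equation}\label{eq:refl}
q(x)\le q(s-x),\qquad\mu(x)\le\mu(s-x)\qquad\text{for }0\le x\le s/2.
\end{equation}
In particular, $b\le s/2$.
\end{lemma}

\begin{proof}
For each $x\le s/2$, rearrange the two values $q(x)$, $q(s-x)$ so that the smaller one is at $x$, and leave $q$ unchanged on $[s,R]$. Call the result $u$, and obtain $\nu$ from $\mu$ in the same way. Since $q(0)\le q(s)$ and $\mu(0)\le\mu(s)$, the values at $0$ and $s$ do not move. Thus $(u,\nu)\in W^{1,2}$ has the required boundary values, and $\nu$ has a zero.

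Every term of $E$ is unchanged except the coupling term. That term does not increase, because a sum of two products is largest when the factors are ordered alike. Moreover, $u=q$ on $[s,R]$ if $s<R$, and $u=q$ near $0$ if $s=R$. So \eqref{eq:rigid} gives \eqref{eq:refl}. Finally, $b>s/2$ would give $\mu(s-b)\le\mu(b)=0$, and hence a zero of $m$ before $b$.
\end{proof}

\begin{lemma}[Boundary layer]\label{lem:layer}
There is a constant $C$, depending only on $c$, such that the following holds for $R\ge4C+2$. We have $q\ge1$ and $m\ge1$ on $[2C,R]$, and there is a point $X\in[2b,2C]$ such that
\begin{itemize}
\item[(i)] $m(X)=1$, and $q$ and $m$ are non-decreasing on $[X/2,R/2]$, with $m\ge0$ there;
\item[(ii)] $m'\ge cq_+$ on $[X/2,X]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f_0$ be the minimum of $f$ on $\mathbb R^2$. Since $f_0\le f(1,1)<0$, a minimum point $(\rho,\sigma)$ has $\rho>0$ and $\sigma\neq0$. The relations $\sigma^2=1+2c\rho$ and $4\rho(\rho^2-1)=c\sigma^2$ then give $\rho>1$ and $|\sigma|>1$. Hence $f-f_0$ has a positive lower bound on the closed set where $q\le1$ or $|m|\le1$. Comparison with a pair that equals $(\rho,\sigma)$ on $[1,R-1]$, and is affine on the two remaining intervals, bounds $\int_0^R(f(q,m)-f_0)\dd x$ independently of $R$. Therefore
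\[
\big|\{x:\ q(x)\le1\text{ or }\mu(x)\le1\}\big|<C=C(c).
\]

Lemma~\ref{lem:refl} with $s=R$ gives $b\le R/2$. So there is a point $x_0\in(b,b+C)\subset(0,R)$ with $q(x_0)>1$ and $\mu(x_0)>1$. The same lemma with $s=x_0$ gives $b\le x_0/2$, whence $x_0<2C$. On $[x_0,R]$, replace $q$ by $\max\{q,1\}$ and then $\mu$ by $\max\{\mu,1\}$. Neither step increases $E$, so $q,\mu\ge1$ on $[x_0,R]$ by \eqref{eq:rigid}.

Let $X$ be the smallest point such that $\mu\ge1$ on $[X,R]$. Then $b<X\le x_0$ and $\mu(X)=1$, and Lemma~\ref{lem:refl} applies for every $s\in[X,R]$. Taking $s=X$ gives $X\ge2b$. Taking $s=x_1+x_2$, where $X/2\le x_1<x_2\le R/2$, shows that $q$ and $\mu$ are non-decreasing on $[X/2,R/2]$. The zeros of $m$ are isolated, so there are none in $(X/2,R]$, and $m=\mu$ there. This proves the first assertion and (i).

For (ii), let $k=cq(X)$. If $k\le0$, then (ii) follows from (i). Let $k>0$, and suppose that $m'(X)<k$. On $[X,X+1]$ we have $m\ge1$, $m'\ge0$ and $cq\ge k$. The function $P=m'^2+km^2$ satisfies $P(X)<k^2+k$. As long as $P\le k^2+k$, we have $m^2\le1+k$, and \eqref{eq:OR} gives
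\[
m''\le-km,\qquad P'=2m'(m''+km)\le0.
\]
These inequalities therefore persist on $[X,X+1]$, and $m'(X+1)\le m'(X)-k<0$, a contradiction. Thus $m'(X)\ge k$. Now let $x\in[X/2,X]$ with $q(x)>0$. On $[x,X]$ we have $q>0$ and $0\le m\le1$, so $m''\le0$. Hence $m'(x)\ge m'(X)\ge k\ge cq(x)$. Where $q\le0$, (ii) again follows from (i).
\end{proof}

\subsection{Stability of OR solutions}

By \eqref{eq:hess}, the second variation of $F$ along $(Q,M)=(q+ith,\,m+itw)$ is $\sqrt l\,H[h,w]$, where $h,w\in W^{1,2}_0(0,R)$ are real-valued and
\begin{equation}\label{eq:H}
H[h,w]=\int_0^R\Big\{h'^2+w'^2+4(q^2-1)h^2+(m^2-1+2cq)w^2-4cmhw\Big\}\dd x.
\end{equation}

\begin{theorem}[Instability of OR minimisers]\label{thm:main}
For every $c>0$ there is $l_0>0$ such that, for $0<l<l_0$, every OR minimiser is an unstable critical point of \eqref{eq:F}. More precisely, $H[h,w]<-2$ for the perturbation \eqref{eq:test} below.
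\end{theorem}

\begin{proof}
Let $\mathcal B$ be the symmetric bilinear form of $H$. The rotation $(Q,M)\mapsto(e^{2it}Q,e^{it}M)$ is generated by $J=(2q,m)$. Accordingly, \eqref{eq:OR} and an integration by parts give
\begin{equation}\label{eq:jacobi}
\mathcal B[J,\zeta]=0\qquad\text{for all }\zeta\in W_0^{1,2}\big((0,R);\mathbb R^2\big).
\end{equation}
By Theorem~\ref{thm:max}, $|J|^2\le K$ for a constant $K=K(c)$. Assume that $R\ge\max\{4C+2,5K\}$, which determines $l_0$. Let $z=\min\{1,\,2-2x/R\}$, and define $\zeta=(h,w)$ by
\begin{equation}\label{eq:test}
h=z\max\{1+q,\,2q\},\qquad w=z\,m\,\chi_{[b,R]}.
\end{equation}
Then $\zeta\in W^{1,2}_0$, and $H[h,w]=\mathcal B[\zeta,\zeta-J]$ by \eqref{eq:jacobi}.

On $[R/2,R]$ we have $q\ge1$ and $\zeta=zJ$. The contribution of this interval to $\mathcal B[\zeta,\zeta-J]$ is
\[
\mathcal B[J,z(z-1)J]+\int_{R/2}^Rz'^2|J|^2\dd x\le0+\frac{2K}R\le\frac25 .
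\]
On $[0,R/2]$ we have $\zeta-J=\big((1-q)_+,\,-m\chi_{[0,b]}\big)$. Here $w(w-m)$ and $w'(w-m)'$ vanish, so the integrand of $\mathcal B[\zeta,\zeta-J]$ is
\[
-\big(q'^2+4(1-q^2)^2\big)\chi_{\{q<1\}}+2cm^2h\,\chi_{[0,b]}-2cm^2(1-q)_+\,\chi_{[b,R/2]}.
\]
Discarding the last term, we obtain
\begin{equation}\label{eq:split}
H[h,w]\le\frac25+2c\int_0^bm^2h\dd x-\int_{\{q<1\}}\big(q'^2+4(1-q^2)^2\big)\dd x .
\end{equation}

We next estimate the coupling term. Since $q\ge-1$, on $[0,X]$ we have $h=g+2q_+$, where $g=(1-|q|)_+$. Both $h$ and $q_+$ are non-negative and non-decreasing functions of $q$. By \eqref{eq:refl} with $s=X$, the integrals of $m^2h$ and $m^2q_+$ over $[0,X/2]$ are at most their integrals over $[X/2,X]$. As $b\le X/2$, this gives
\[
2c\int_0^bm^2h\dd x\le c\int_0^Xm^2h\dd x\le c\int_0^Rm^2g\dd x+4c\int_{X/2}^Xm^2q_+\dd x .
\]
By Lemma~\ref{lem:layer}, the last term is at most $4\int_{X/2}^Xm^2m'\dd x\le\frac43$. For the preceding term, we test the first equation in \eqref{eq:OR} with $g\in W^{1,2}_0$ and find
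\[
c\int_0^Rm^2g\dd x=-\int_{\{q<1\}}\big(\operatorname{sgn}(q)\,q'^2+4q(1-q^2)(1-|q|)\big)\dd x .
\]
Substituting into \eqref{eq:split}, we arrive at
\[
\begin{aligned}
H[h,w]\le\frac25+\frac43&-\int_{\{q\le0\}}4(1+q)(1-q^2)\dd x\\
&-\int_{\{0<q<1\}}\big(2q'^2+4(1-q^2)^2+4q(1-q)(1-q^2)\big)\dd x .
\end{aligned}
\]
The first integrand is non-negative, and the second is at least $4\sqrt2\,(1-q^2)|q'|$. Since $q$ passes from $0$ to $1$, we conclude that
\[
H[h,w]\le\frac25+\frac43-4\sqrt2\int_0^1(1-t^2)\dd t=\frac25+\frac43-\frac{8\sqrt2}3<-2. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:gap}
A destabilising perturbation has to enter the boundary layer at $y=1$. Indeed, suppose that $(h,w)\in W^{1,2}_0$ is supported in $[2C,R]$. There $q,m\ge1$, so we may write $(h,w)=(2qz_1,mz_2)$. Integrating by parts in \eqref{eq:H} and using \eqref{eq:OR}, we get
\[
H[h,w]=\int_{2C}^R\Big\{4q^2z_1'^2+m^2z_2'^2+4cqm^2(z_1-z_2)^2\Big\}\dd x\ge0 .
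\]
The proof in the arXiv version of \cite{DFMX} multiplies $(q',m')$ by a fixed cut-off supported in $|y|\le1-\eta$. For small $l$, this perturbation is of the above type, so it cannot detect the instability. The negative term retained in the last step of that proof still depends on $l$ through $q'$ and $m'$, and does not dominate the discarded terms. Theorem~\ref{thm:main} shows that the statement itself is correct.
\end{remark}

\section{Conclusions}\label{sec:conc}

For every $c>0$, the OR minimiser is the only critical point when $l>16(1+c^2)/\pi^2$, and it is unstable when $l$ is small. In the second regime, all its domain walls lie within a distance of order $\sqrt l$ from the plate $y=1$. The instability is a rotation of the bulk that is released across these walls. Minimality enters the proof only through the comparison principle \eqref{eq:rigid} and one energy bound. Like the theorem in \cite{DFMX}, Theorem~\ref{thm:main} concerns OR minimisers, and we make no claim about OR solutions of higher energy.

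\end{document}
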